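\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Rmac}{\mathscr{R}_\mathrm{MAC}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\vf}{\varphi}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}

\begin{document}

\title{The Field Size of Homologous Codes\\ for Multiple Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sen and Kim proved that random nested coset codes with a common generator
matrix, called homologous codes, achieve the rate region of random coding for
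every $k$-sender multiple access channel. For inputs on $N$ letters, their
general construction uses a field of order at least $N^{k^k}$, which grows with
the precision of the input distributions. This paper shows that every field of
order $q\ge 2N-1$ suffices, for any number of senders and receivers and any
input distributions. The bound is exact when the mappings from the field to the
channel inputs are fixed before the channel is known. The same construction
shows that channel transformation without shaping achieves the entire region,
answering a question of Sen and Kim. When the mappings may depend on the
channel, the exact condition for one receiver is $q>N$, apart from finitely many
fields for each $k\ge4$. With many receivers, the factor of two is again
asymptotically necessary.
\end{abstract}

\section{Introduction}
K\"orner and Marton~\cite{KM} discovered that distributed encoders can gain by
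sharing a linear code, and the same principle underlies
compute--forward~\cite{NG}. Two devices adapt a linear code to a general
channel. In \emph{channel transformation}, due to
Gallager~\cite[Sec.~6.2]{Gallager}, each field element is mapped to a channel
input. In \emph{shaping}, developed by Miyake~\cite{Miyake} and by Padakandla
and Pradhan~\cite{PP}, the encoder picks a word of a prescribed type from a
coset of a subcode. Lim, Feng, Pastore, Nazer, and Gastpar~\cite{Lim16,Lim19}
combined the two and derived an achievable rate region for senders that share a
generator matrix.

A shared matrix can be harmful when the receiver wants every message, since
competing codewords of different senders may be linearly dependent. Zhu, Lim,
and Gastpar~\cite{ZLG} showed that codes that are efficient for computation must
fail on certain multiple access channels (MACs). Message recovery with a shared
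code has been studied for Gaussian channels in~\cite{OE,ZG}, and for symmetric
channels at symmetric rates in~\cite{LE}.

The result for general channels is due to Sen and Kim~\cite[Theorems~1
and~2]{SK}, who named these codes \emph{homologous}. They showed that homologous
codes over \emph{some} finite field achieve the whole random coding region of a
$k$-sender MAC, without time sharing. Their proof gives the senders auxiliary
inputs of very different entropies. If the input probabilities are multiples of
$p^{-m}$ for a prime $p$, it uses a field of order $p^{k^km}$, or $p^{2m}$ for
two senders. Three senders with uniform binary inputs thus use a field of order
$2^{27}$, and general input distributions are reached only as $m\to\infty$. Sen
and Kim also left open whether channel transformation alone is
sufficient~\cite[Remark~2]{SK}. In related work, Sen, Lim, and Kim~\cite{SLK}
found the optimal rates of the two-sender ensemble for computing a linear
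combination matched to the channel. We know of no earlier bound on the field
size in terms of the input alphabets alone.

This paper gives such a bound and shows that it is sharp. For input alphabets of
size $N$, the results are as follows.
\begin{enumerate}
\item One channel transformation over $\Fq$ serves all channels if and only if
$q\ge2N-1$ (Theorem~\ref{thm:universal}). In particular, $\F_3$ suffices for any
number of binary senders.
\item Over every sufficiently large field, shaping is unnecessary
(Theorem~\ref{thm:coset}).
\item If the transformation may depend on the channel, then $\Fq$ suffices for
all single-receiver channels if and only if $q>N$, provided that $q-1$ does not
divide $(k-1)!$ (Theorem~\ref{thm:single}). The proviso is unnecessary for
$k\le3$.
\item With sufficiently many receivers, even channel-dependent transformations
need $q\ge(2-o(1))N$ (Theorem~\ref{thm:many}).
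\end{enumerate}
The converse statements concern the random ensemble of~\cite{SLK} under optimal
decoding.

Our starting point is the region of~\cite{Lim19}, which has one constraint for
each subspace of $\Fq^k$. We show that a symmetry of the auxiliary inputs makes
every constraint a consequence of the classical MAC constraints. For smaller
fields, we instead deform the transformation continuously and apply a degree
argument. Entropy was studied as a function on subspaces by Lalitha et
al.~\cite{Lalitha}, and a topological argument of a different kind was used for
rate splitting by Grant et al.~\cite{GRUW}.

Section~\ref{sec:codes} specifies the ensemble and bounds its performance, and
Section~\ref{sec:examples} works out two examples. Sections~\ref{sec:universal}
and~\ref{sec:dependent} treat universal and channel-dependent transformations,
respectively. Section~\ref{sec:conclusion} describes what remains open.

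Our notation follows~\cite{EGK}. Logarithms are binary, and $h$ is the binary
entropy function. A sequence is $\epsilon$-typical for a pmf $p$ if the frequency
of each letter $u$ is within $\epsilon p(u)$ of $p(u)$. The standard basis of
$\Fq^k$ is $e_1,\ldots,e_k$. For $\Sc\subseteq[1:k]$, the \emph{coordinate
subspace} $\Fq^{\Sc}$ is the span of $\{e_j:j\in\Sc\}$. We call $\Sc$ an
\emph{information set} of a subspace $V$ if the projection of $V$ to $\Fq^{\Sc}$
is bijective.

\section{Homologous Codes}
\label{sec:codes}
Consider a discrete memoryless (DM) MAC $p(y|x_1,\ldots,x_k)$ with finite
alphabets. For independent inputs, let $\Rmac(X^k)$ be the set of nonnegative
rate tuples such that
\[
\sum_{j\in\Sc}R_j<I(X_{\Sc};Y|X_{\Sc^c}),\qquad \emptyset\ne\Sc\subseteq[1:k].
\]
The capacity region is the closed convex hull of the union of these regions,
once senders that cannot communicate are discarded.

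A \emph{design} over $\Fq$ consists of a pmf $p(u_j)$ on $\Fq$ and a mapping
$\vf_j:\Fq\to\Xc_j$ for each sender. It defines a vector $U=(U_1,\ldots,U_k)$
with independent entries, inputs $X_j=\vf_j(U_j)$, and an output $Y$.

Given a design, rates $R_j$, and $\epsilon\in(0,1)$, the random homologous code
of length $n$ is generated as in~\cite{SLK}. Set
\[
\hat R_j=\log q-H(U_j)+\epsilon,\qquad
\nu_j=\Big\lceil\frac{nR_j}{\log q}\Big\rceil,\qquad
\hat\nu_j=\Big\lceil\frac{n\hat R_j}{\log q}\Big\rceil,\qquad
\kappa_j=\nu_j+\hat\nu_j,
\]
and $\kappa=\max_j\kappa_j$. Draw a $\kappa\times n$ matrix $G$ and dithers
$D_1^n,\ldots,D_k^n$ with independent uniform entries in $\Fq$, and let
\[
u_j^n(m_j,l_j)=[\,m_j\;\;l_j\;\;\mathbf 0\,]\,G+D_j^n,\qquad
m_j\in\Fq^{\nu_j},\quad l_j\in\Fq^{\hat\nu_j}.
\]
For each message $m_j$, an index $l_j$ is drawn uniformly among those that make
this word $\epsilon$-typical for $p(u_j)$, or among all indices if there is
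none. The sender transmits the image of the selected word under $\vf_j$, applied
symbol by symbol. The messages are independent and uniform, and the receiver
knows the whole code.

A rate tuple is \emph{achievable} with the design if, for every sufficiently
small $\epsilon$, the expected error probability of optimal decoding tends to
zero as $n\to\infty$. It is achievable \emph{over $\Fq$} if it is achievable with
some design over $\Fq$. Taking every $U_j$ uniform and omitting the indices
$l_j$ gives \emph{random coset codes} with a common generator matrix, which use
channel transformation alone.

Let $B_j=H(U_j)-R_j$. For a subspace $V\subseteq\Fq^k$, write $U+V$ for the coset
that contains $U$, and define
\begin{equation}
\label{eq:sigma}
\beta(V)=\max_{\Sc}\sum_{j\in\Sc}B_j,\qquad g(V)=H(U\,|\,U+V,\,Y),\qquad
\sigma(V)=\beta(V)-g(V),
\end{equation}
where the maximum is over the information sets of $V$. On coordinate subspaces,
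\begin{equation}
\label{eq:coordinate}
\sigma(\Fq^{\Sc})=I(X_{\Sc};Y|X_{\Sc^c})-\sum_{j\in\Sc}R_j .
\end{equation}

The next statement is the region of Lim et al.~\cite[Corollary~2]{Lim19}, written
in terms of subspaces. Appendix~A gives a short proof for the ensemble as
specified here.

\begin{proposition}
\label{prop:inner}
If $\sigma(V)>0$ for every nonzero subspace $V$, then the rate tuple is
achievable with the design. If moreover every $U_j$ is uniform, it is achievable
by random coset codes.
\end{proposition}

Our converses need only the following bound for two senders. Its proof, in
Appendix~B, uses the principle of~\cite{ZLG} that a sum of codewords with small
entropy limits the recovery of the messages.

\begin{proposition}
\label{prop:outer}
If $(R_1,R_2)$ is achievable with a design, then
\begin{align}
R_1+R_2&\le I(X_1,X_2;Y),\label{eq:sum}\\
H(U_1,U_2\,|\,U_1+aU_2,\,Y)&\le\max\{B_1,B_2\}
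\quad\text{for every nonzero }a\in\Fq.\label{eq:line}
\end{align}
\end{proposition}

Over a fixed field there are finitely many mappings, and the pmfs form a compact
set. Suppose that $(R_1-\eta,R_2-\eta)$ is achievable over $\Fq$ for every small
$\eta>0$. Along some sequence $\eta\to0$, the mappings are then constant and the
pmfs converge. The resulting \emph{limit design} satisfies \eqref{eq:sum} and
\eqref{eq:line} at $(R_1,R_2)$, and does so for every receiver if there are
several.

A counterexample with two senders gives one with $k$ senders by appending
$X_3,\ldots,X_k$ to the output. Indeed, a decoder for the original channel can
simulate the extra senders and their codes.

\section{Motivating Examples}
\label{sec:examples}
We use the fact that the real sum of two independent bits has entropy at most
$3/2$, with equality only when both are fair.\footnote{The pmf of the sum
satisfies $p_1^2\ge4p_0p_2$, with equality exactly when the bits have the same
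law. The only local maximum of entropy on the simplex violates this inequality.
Hence the maximum under the inequality is at a binomial pmf, whose entropy
$2h(t)-2t(1-t)$ is strictly concave and symmetric about $t=1/2$.}

\begin{example}[Binary erasure MAC with one-to-one labels]
\label{ex:bad}
Let $Y=X_1+X_2$ over the reals, with binary inputs. The pair $(3/4,3/4)$ is on
the boundary of the capacity region, and at this pair \eqref{eq:sum} forces fair
inputs. Suppose that each input letter $x$ has a single preimage $\pi_j(x)$ under
$\vf_j$, as must happen over $\F_2$. Then $B_1=B_2=1/4$. For
\begin{equation}
\label{eq:slope}
a=\frac{\pi_1(1)-\pi_1(0)}{\pi_2(1)-\pi_2(0)},
\end{equation}
the combination $U_1+aU_2$ takes the same value on the inputs $(0,1)$ and
$(1,0)$, so it is a function of $Y$. The left side of \eqref{eq:line} is then
$H(X_1,X_2|Y)=1/2$, and \eqref{eq:line} fails.
\end{example}

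\begin{example}[Binary erasure MAC over $\F_3$]
\label{ex:good}
Let both senders use $\vf(u)=u^2$ and give $u=0,1,-1$ the probabilities
$1/2,1/4,1/4$. The inputs are fair and $H(U_j)=3/2$, so $\max\{B_1,B_2\}>3/4$
throughout $\Rmac(X_1,X_2)$. The only noncoordinate subspaces are the lines
$v_1\pm v_2=0$. Conditioning on $Y=0,1,2$ gives
\[
H(U_1,U_2\,|\,U_1\pm U_2,\,Y)=\tfrac14\cdot0+\tfrac12\cdot1+\tfrac14\cdot\tfrac12=\tfrac58 .
\]
By Proposition~\ref{prop:inner}, the whole region is achievable.
\end{example}

The two senders in Example~\ref{ex:good} have identical designs. The example
works because the channel cannot see the sign of $U_j$, and this property turns
out to be enough for every channel.

\section{Universal Channel Transformation}
\label{sec:universal}
We first isolate a property of a single sender that makes the extra constraints
in Proposition~\ref{prop:inner} redundant. We then construct senders with this
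property in every field of order at least three.

\subsection{Balanced Senders}
Call sender $j$ \emph{balanced} if
\begin{equation}
\label{eq:balanced}
2H(U_j+Z\,|\,Q)\ge H(U_j,Z\,|\,Q)
\end{equation}
for all $Z\in\Fq$ and all finite-valued $Q$ such that $U_j\to X_j\to(Z,Q)$ is a
Markov chain. This property depends only on $p(u_j)$ and $\vf_j$.

We say that a subspace $V$ \emph{splits at $j$} if $e_j\in V$ or if $v_j=0$ for
all $v\in V$. It splits at every index exactly when it is a coordinate subspace.

\begin{lemma}
\label{lem:split}
Suppose that sender $j$ is balanced and that $V$ does not split at $j$. Let
$V^-=\{v\in V:v_j=0\}$ and $V^+=V+\Fq e_j$. Then
\[
2\sigma(V)\ge\sigma(V^-)+\sigma(V^+).
\]
\end{lemma}

\begin{IEEEproof}
We have $\dim V^{\pm}=\dim V\pm1$. An information set of $V^-$ avoids $j$, and
adding $j$ to it gives an information set of $V$. An information set $\Sc$ of
$V^+$ contains $j$, and $\Sc\setminus\{j\}$ is an information set of $V$. Indeed,
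if $v\in V$ vanishes on $\Sc\setminus\{j\}$, then $v-v_je_j\in V^+$ vanishes on
$\Sc$. Thus $v=v_je_j$, which forces $v=0$. Hence $\beta(V)\ge\beta(V^-)+B_j$ and
$\beta(V)\ge\beta(V^+)-B_j$, so
\begin{equation}
\label{eq:beta}
2\beta(V)\ge\beta(V^-)+\beta(V^+).
\end{equation}

Since $e_j\notin V$, some linear functional vanishes on $V$ and equals one at
$e_j$. Its value at $U$ is $U_j+Z$, where $Z$ is a linear combination of the
$U_i$, $i\ne j$. Let $Q=(U+V^+,Y)$. Since $e_j\in V^+$, the coset $U+V^+$ is also
a function of the $U_i$, $i\ne j$. Thus $U_j\to X_j\to(Z,Q)$ is a Markov chain.

The kernel of the functional on $V^+$ is $V$. Knowing $U+V$ is therefore
equivalent to knowing $(U+V^+,U_j+Z)$, and knowing $U+V^-$ is equivalent to
knowing $(U+V^+,U_j,Z)$. By the chain rule,
\[
g(V^+)-g(V)=H(U_j+Z\,|\,Q),\qquad g(V^+)-g(V^-)=H(U_j,Z\,|\,Q).
\]
Now \eqref{eq:balanced} gives $2g(V)\le g(V^-)+g(V^+)$. Together with
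\eqref{eq:beta}, this proves the lemma.
\end{IEEEproof}

\begin{proposition}
\label{prop:balanced}
Suppose that all senders, except possibly one, are balanced. Then for every
channel and every rate tuple in $\Rmac(X^k)$, we have $\sigma(V)>0$ for all
$V\ne0$.
\end{proposition}

\begin{IEEEproof}
We use induction on the number of indices at which $V$ does not split. If there
is none, the claim is \eqref{eq:coordinate}. Otherwise there are at least two,
because a subspace that splits at every $i\ne j$ is spanned by some of the $e_i$
and by its intersection with $\Fq e_j$. So $V$ fails to split at the index $j$ of
a balanced sender. Both $V^-$ and $V^+$ split at $j$ and wherever $V$ splits.
Since $V^+\ne0$ and $\sigma(0)=0$, the induction hypothesis gives $\sigma(V^+)>0$
and $\sigma(V^-)\ge0$. Lemma~\ref{lem:split} completes the proof.
\end{IEEEproof}

\subsection{Construction}
For $q\ge3$, define a permutation $\tau$ of $\Fq$ as follows.
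\begin{itemize}
\item If $q$ is odd, let $\tau(u)=-u$.
\item If $q=4$, let $\tau(u)=\omega u$, where $\omega\notin\{0,1\}$.
\item If $q\ge8$ is even, identify the additive group of $\Fq$ with
$\F_{q/2}\times\F_2$ and fix $\lambda\in\F_{q/2}\setminus\{0,1\}$. Let $\tau$
exchange $(b,0)$ and $(\lambda b,1)$ for each $b\in\F_{q/2}$.
\end{itemize}
In each case $\tau$ has $\lceil q/2\rceil$ cycles, counting fixed points.

\begin{lemma}
\label{lem:tau}
If $p(u_j)$ and $\vf_j$ are constant on each cycle of $\tau$, then sender $j$ is
balanced.
\end{lemma}

\begin{IEEEproof}
By the Markov condition, $(\tau(U_j),Z,Q)$ has the same law as $(U_j,Z,Q)$. Hence
$A=U_j+Z$ and $A'=\tau(U_j)+Z$ have the same conditional law given $Q$, and
\begin{equation}
\label{eq:pair}
2H(A|Q)=H(A,A'|Q)+I(A;A'|Q).
\end{equation}
In the first two cases, $A-A'$ is a nonzero multiple of $U_j$. Thus $(A,A')$
determines $(U_j,Z)$, and \eqref{eq:balanced} follows.

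In the third case, $A-A'=((1+\lambda)b,1)$ when $U_j$ lies in the cycle
$\{(b,0),(\lambda b,1)\}$. Thus $(A,A')$ determines this cycle and leaves at most
two possibilities for $(U_j,Z)$, so that $H(U_j,Z|Q)\le H(A,A'|Q)+1$. The last
bits of $A$ and $A'$ are complementary and have the same conditional law, so each
is fair given $Q$. Therefore $I(A;A'|Q)\ge1$, and \eqref{eq:pair} again gives
\eqref{eq:balanced}.
\end{IEEEproof}

\subsection{The Exact Field Size}
Call the mappings $\vf_j:\Fq\to\Xc_j$, $j\in[1:k]$, \emph{universal} if, for every
DM-MAC with these input alphabets and all input pmfs, every tuple in $\Rmac(X^k)$
is achievable with these mappings and some pmfs $p(u_j)$. The following is our
main result.

\begin{theorem}
\label{thm:universal}
Let $k\ge2$ and $|\Xc_1|\ge|\Xc_2|\ge\cdots\ge|\Xc_k|\ge2$. Universal mappings
over $\Fq$ exist if and only if
\begin{equation}
\label{eq:threshold}
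q\ge\max\{\,|\Xc_1|,\ 2|\Xc_2|-1\,\}.
\end{equation}
When \eqref{eq:threshold} holds, $p(u_j)$ can be chosen as a function of $p(x_j)$
alone. In particular, one ensemble achieves the intersection of the regions
$\Rmac(X^k)$ of any finite number of receivers.
\end{theorem}

\begin{IEEEproof}
Assume \eqref{eq:threshold}, and let $\vf_1$ be any surjection. For $j\ge2$ we
have $\lceil q/2\rceil\ge|\Xc_j|$, so there is a surjection $\vf_j$ that is
constant on the cycles of $\tau$. Given the input pmfs, spread the probability of
each $x_j$ evenly over $\vf_j^{-1}(x_j)$. Senders $2,\ldots,k$ are balanced by
Lemma~\ref{lem:tau}. Propositions~\ref{prop:balanced} and~\ref{prop:inner} give
achievability at each receiver, and a union bound handles several receivers.

Conversely, universal mappings are surjective, as the noiseless channel
$Y=(X_1,\ldots,X_k)$ shows. Hence $q\ge|\Xc_1|$. If exactly $s_j$ letters have a
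single preimage under a surjection $\vf_j$, then $q\ge s_j+2(|\Xc_j|-s_j)$, that
is,
\begin{equation}
\label{eq:singletons}
s_j\ge2|\Xc_j|-q .
\end{equation}
Suppose that $q\le2|\Xc_2|-2$. Then senders 1 and 2 each have two such letters,
which we name $0$ and $1$. Consider the two-sender channel that replaces every
other input letter by an independent fair bit and outputs the real sum of the two
bits. Fair inputs on $\{0,1\}$ give a region whose closure contains $(3/4,3/4)$.
They are the only inputs with $I(X_1,X_2;Y)\ge3/2$, since $H(Y)\le3/2$ and any
use of another letter makes $H(Y|X_1,X_2)$ positive. By \eqref{eq:sum}, a limit
design at $(3/4,3/4)$ induces these inputs. It then violates \eqref{eq:line}, as
in Example~\ref{ex:bad}. Hence the mappings are not universal.
\end{IEEEproof}

\subsection{Channel Transformation Without Shaping}
The uniform pmf is constant on the cycles of $\tau$, so the construction also
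applies to coset codes.

\begin{theorem}
\label{thm:coset}
For every DM-MAC, every tuple in $\Rmac(X^k)$ is achievable by random coset codes
with a common generator matrix over every sufficiently large finite field. The
same holds for the intersection of the regions of finitely many receivers.
\end{theorem}

\begin{IEEEproof}
For $q\ge5$, the cycles of $\tau$ have at most two elements. List them in any
order, and cut the list between cycles as near as possible to $q$ times each
cumulative probability of $p(x_j)$. This gives a mapping $\vf_j$ that is constant
on cycles. Under it, a uniform $U_j$ induces a pmf within $2/q$ of $p(x_j)$ in
each entry. For large $q$, the rate tuple still satisfies the finitely many
strict inequalities that define the region. Now apply Lemma~\ref{lem:tau} and
Propositions~\ref{prop:balanced} and~\ref{prop:inner}.
\end{IEEEproof}

Fair binary inputs are obtained exactly over $\F_8$ by assigning two cycles to
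each letter. Thus coset codes over $\F_8$ achieve the capacity regions of the
binary erasure and on--off erasure MACs, the two channels in the question
of~\cite[Remark~2]{SK}.

\section{Channel-Dependent Transformation}
\label{sec:dependent}
We now allow the mappings, as well as the pmfs, to depend on the channel and the
rate tuple.

\subsection{One Receiver}
With one spare field element, a sender can move continuously from any one-to-one
labeling of its alphabet to any other. We will show that some combination of
points on these paths satisfies all the constraints. Two lemmas are needed.

\begin{lemma}
\label{lem:submodular}
If every $B_j\ge0$, then
$\sigma(V\cap V')+\sigma(V+V')\le\sigma(V)+\sigma(V')$. In particular, a sum of
minimizers of $\sigma$ is a minimizer.
\end{lemma}

\begin{IEEEproof}
Let $P_t$ be the projection to the coordinates $j$ with $B_j>t$. Choosing an
information set greedily gives $\beta(V)=\int_0^\infty\dim P_tV\,dt$. Since
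$P_t(V+V')=P_tV+P_tV'$ and $P_t(V\cap V')\subseteq P_tV\cap P_tV'$, the function
$\beta$ satisfies the stated inequality. So does $-g(V)=H(U+V|Y)-H(U|Y)$, because
the cosets $U+V$ and $U+V'$ jointly determine $U+(V\cap V')$, and each of them
determines $U+(V+V')$.
\end{IEEEproof}

Fix a generator $\alpha$ of the multiplicative group of $\Fq$. Let $z\in\Zz^k$
act on $\Fq^k$, and hence on its subspaces, by
$z\cdot v=(\alpha^{z_1}v_1,\ldots,\alpha^{z_k}v_k)$. For nonempty
$J\subseteq[1:k]$, let $\Delta_J$ be the set of formal sums $x=\sum_Vx_V[V]$ over
the nonzero proper subspaces of $\Fq^J$, such that $x_V\ge0$ and the support of
$x$ is a chain under inclusion. This is a finite union of cones in a Euclidean
space, and $\Zz^k$ acts on it by permuting the subspaces. The following lemma is
proved in Appendix~C.

\begin{lemma}
\label{lem:degree}
Let $f:\Real^k\to\Delta_{[1:k]}$ be continuous, with $f(\theta+z)=z\cdot f(\theta)$
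for all $z\in\Zz^k$. If the support of every $f(\theta)$ contains a noncoordinate
subspace, then $q-1$ divides $(k-1)!$.
\end{lemma}

We say that $\Fq$ \emph{suffices for $(k,N)$} if, for every $k$-sender DM-MAC with
input alphabets of size at most $N$ and all input pmfs, every tuple in
$\Rmac(X^k)$ is achievable over $\Fq$.

\begin{theorem}
\label{thm:single}
Let $k,N\ge2$. If $q\le N$, then $\Fq$ does not suffice for $(k,N)$. If $q>N$ and
$q-1$ does not divide $(k-1)!$, then $\Fq$ suffices for $(k,N)$.
\end{theorem}

For $k\le3$, the only case not covered is $q=3$ and $N=2$, which follows from
Theorem~\ref{thm:universal}. Thus for two or three senders, $\Fq$ suffices if and
only if $q>N$.

\begin{IEEEproof}
We begin with achievability. Fix the channel, the input pmfs, and a tuple in
$\Rmac(X^k)$. Increase every rate by a $\delta>0$ small enough that the tuple
stays in the region, and evaluate $\sigma$ at the increased rates. It is enough
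to find a design with $\sigma\ge0$, because returning to the original rates adds
$\delta\dim V$ to $\sigma(V)$.

For each $j$, fix an injection $\pi_j:\Xc_j\to\Fq$. It can be changed into
$\alpha\pi_j$ by finitely many moves, each of which relocates one letter to an
unused field element. To do so, treat the letters in turn. If the destination of
the current letter is occupied by another, first move the occupant to an unused
element, which exists since $q>N$.

Perform each move continuously, by shifting the probability of the letter from
the old element to the new one while $\vf_j$ maps both to that letter. This gives
a continuous path of joint pmfs of $(U_j,X_j)$, indexed by $\theta_j\in[0,1]$.
Along it, $X_j$ is a function of $U_j$ and has the given pmf. Extend the path to
$\theta_j\in\Real$ by the rule that adding one to $\theta_j$ multiplies $U_j$ by
$\alpha$. We obtain a design for every $\theta\in\Real^k$, with
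$B_j\ge H(X_j)-R_j>0$. Its function $\sigma_\theta$ is continuous in $\theta$, is
nonnegative on coordinate subspaces by \eqref{eq:coordinate}, and satisfies
\begin{equation}
\label{eq:equivariant}
\sigma_{\theta+z}(z\cdot V)=\sigma_\theta(V),\qquad z\in\Zz^k .
\end{equation}

Suppose that $\min_V\sigma_\theta(V)<0$ for every $\theta$, and let $\Mc(\theta)$
be the set of minimizers. It contains no coordinate subspace and is closed under
sums by Lemma~\ref{lem:submodular}. The sets
$\{\theta':\Mc(\theta')\subseteq\Mc(\theta)\}$ form an open cover of $\Real^k$.
Integer translations permute them, so the cover has a positive Lebesgue number.
Take a $\Zz^k$-periodic triangulation so fine that each simplex lies in one of
these sets.

For a simplex $s$, let $V(s)$ be the sum of all subspaces that belong to
$\Mc(v)$ for some vertex $v$ of $s$. Then $V(s)\in\Mc(\theta)$ for some $\theta$,
so $V(s)$ is not a coordinate subspace. Also, $V(s')\subseteq V(s)$ for each face
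$s'$ of $s$. Map the barycenter of each $s$ to $[V(s)]$, and extend affinely over
the barycentric subdivision. By \eqref{eq:equivariant}, this map satisfies the
hypotheses of Lemma~\ref{lem:degree}, contradicting the assumption on $q-1$.
Hence $\sigma_\theta\ge0$ for some $\theta$, and Proposition~\ref{prop:inner}
applies.

For the converse, let $q\le N$. The case $N=2$ follows by applying
Example~\ref{ex:bad} to a limit design. For $N\ge3$, take the input alphabets
$\{0,\ldots,N-1\}$. Let $Y$ be the real sum $X_1+X_2$ if both inputs lie in
$\{0,1\}$, and the pair $(X_1,X_2)$ otherwise. With $t_j=\P(X_j\in\{0,1\})$,
\[
I(X_1,X_2;Y)=H(Y)\le\sum_{j=1}^2\big[h(t_j)+t_j+(1-t_j)\log(N-2)\big]-\frac{t_1t_2}{2}.
\]
For $t_1,t_2\in(0,1)$, equality holds exactly when each input is conditionally
uniform on $\{0,1\}$ and on its complement. The right side is strictly concave,
since $h''<-4$, and its maximum is interior, since $h$ has infinite slope at both
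endpoints. So the sum rate is maximized by a unique pair of input pmfs, and they
have full support.

For these inputs, let $e=H(X_1,X_2|Y)>0$ and $R_j=H(X_j)-e/2$. This pair is in
the closure of $\Rmac(X_1,X_2)$ and has the maximal sum rate. By \eqref{eq:sum},
a limit design at this pair induces the same inputs. Since $q\le N$, its mappings
are bijections, and so $B_1=B_2=e/2$. With $a$ as in \eqref{eq:slope}, $U_1+aU_2$
is a function of $Y$. Then \eqref{eq:line} reads $e\le e/2$, a contradiction.
\end{IEEEproof}

\subsection{Multiple Receivers}
Theorem~\ref{thm:universal} holds for any number of receivers. In that
generality, its factor of two cannot be reduced even by channel-dependent
mappings.

\begin{theorem}
\label{thm:many}
For every $\delta\in(0,1)$ there is an $N_0$ with the following property. If
$N\ge N_0$ and $N\le q\le(2-\delta)N$, then there are a two-sender,
multiple-receiver DM-MAC with input alphabets of size $N$ and a rate pair that is
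not achievable over $\Fq$, although it lies in $\Rmac(X_1,X_2)$ for every
receiver under uniform inputs.
\end{theorem}

\begin{IEEEproof}
Let $s=\lceil\delta N\rceil$, $\rho=(s/N)^2$, and $R=\log N-(\rho/2)\log s$.
Introduce one receiver for each choice of $s$-element sets $A_j\subseteq\Xc_j$
and injections $\pi_j:A_j\to\Fq$, $j=1,2$. It observes the field element
$\pi_1(X_1)+\pi_2(X_2)$ if $(X_1,X_2)\in A_1\times A_2$, and the pair $(X_1,X_2)$
otherwise. Either input and this output determine the other input. Under uniform
inputs, $H(X_1,X_2|Y)\le\rho\log s$. Add a last receiver that observes
$(X_1,X_2)$ with probability $R/\log N$, and an erasure otherwise. Then
$(R-\eta,R-\eta)$ lies in the region of every receiver for all small $\eta>0$.

Suppose that all these pairs are achievable, and take a limit design. By
\eqref{eq:sum} for the last receiver, its inputs are uniform. By
\eqref{eq:singletons}, each sender has at least $2N-q\ge s$ letters with a single
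preimage. Consider the receiver for which $A_j$ consists of such letters and
$\pi_j=\vf_j^{-1}$ on $A_j$. The event $(X_1,X_2)\in A_1\times A_2$ has
probability $\rho$ and is determined by $Y$. On this event, $U$ is uniform on
$s^2$ points and $Y=U_1+U_2$ takes at most $q$ values. Hence \eqref{eq:line} with
$a=1$ gives
\[
\rho\,(2\log s-\log q)\le\log q-R\le1+\frac{\rho}{2}\log s .
\]
Since $\rho\ge\delta^2$ and $q/s\le2/\delta$, this implies
$\frac12\log s\le\log(2/\delta)+\delta^{-2}$, which is false for large $N$.
\end{IEEEproof}

\section{Concluding Remarks}
\label{sec:conclusion}
Homologous codes match random coding on every MAC as soon as the field provides
one extra bit per input symbol, whatever the number of senders and receivers. The
lower bounds in this paper apply to the random ensemble of
Section~\ref{sec:codes}, whose shaping rate is just large enough for typicality
encoding. They do not cover larger shaping rates, time-varying mappings, or
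specially built codes such as those in~\cite[Sec.~III]{SK}.

We have not determined whether $q>N$ suffices for one receiver and \emph{every}
number of senders. The remaining cases are those in which $N<q<2N-1$ and $q-1$
divides $(k-1)!$. There are finitely many for each $k$, and the smallest is
$k=4$, $N=3$, $q=4$.

\section*{Appendix A\\ Proof of Proposition~\ref{prop:inner}}
Fix the messages, and let $\mathbf U$ be the $k\times n$ matrix whose rows are the
selected words. The decoder looks for a unique tuple of indices
$(m_j,l_j)_{j=1}^k$ whose words are jointly $\gamma$-typical with $Y^n$. Call a
$k\times\kappa$ matrix $E$ \emph{admissible} if, for each $j$, its $j$th row
vanishes after the first $\kappa_j$ entries. An error implies the event
\[
\mathcal E=\{(\mathbf U,Y^n)\text{ is not $\gamma$-typical}\}\cup
\{(\mathbf U+EG,Y^n)\text{ is $\gamma$-typical for some admissible }E\ne0\}.
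\]

First consider the reference law $\P^*$ under which the columns of
$(\mathbf U,Y^n)$ are independent copies of $(U,Y)$, independent of $G$. The first
part of $\mathcal E$ has probability at most $2^{-cn+O(1)}$, where
$c=c(\gamma)>0$. Let $E$ have column space $V$ of dimension $d$. The columns of
$EG$ are then independent and uniform on $V$. For a given $y^n$ and a given
sequence of cosets of $V$, each compatible matrix that is jointly typical with
$y^n$ has conditional probability at least $2^{-n(1+\gamma)g(V)}$. So there are at
most $2^{n(1+\gamma)g(V)}$ such matrices, and
\[
\P^*\{(\mathbf U+EG,Y^n)\text{ is $\gamma$-typical}\}\le q^{-nd}\,2^{n(1+\gamma)g(V)} .
\]
A matrix with column space $V$ is determined by its rows in any information set
$\Sc$ of $V$. Since
\begin{equation}
\label{eq:kappa}
\kappa_j\log q=n(\log q-B_j+\epsilon)+O(1),
\end{equation}
the best choice of $\Sc$ shows that at most $q^{nd}2^{-n(\beta(V)-k\epsilon)+O(1)}$
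of these matrices are admissible. Therefore
\[
\P^*(\mathcal E)\le2^{-cn+O(1)}+\sum_{V\ne0}2^{-n(\sigma(V)-\gamma g(V)-k\epsilon)+O(1)} .
\]
Fix $\gamma$ small. Then $\P^*(\mathcal E)\le2^{-c'n+O(1)}$, with one $c'>0$ for all
small $\epsilon$. For random coset codes, $\P^*$ is the true law and
\eqref{eq:kappa} holds with $\epsilon=0$. This proves the second assertion.

Now consider shaping. For a fixed message, the words $u_j^n(m_j,l)$ are uniform
and pairwise independent. The expected number of $\epsilon$-typical ones is at
least $q^{\hat\nu_j-n}2^{nH(U_j)-o(n)}\ge2^{n\epsilon-o(n)}$. By Chebyshev's
inequality, all rows of $\mathbf U$ are $\epsilon$-typical with probability
tending to one. Given $G$ and the indices $l_j$, a value of $\mathbf U$ determines
the dithers. Hence, for every $\mathbf u$ with $\epsilon$-typical rows,
\[
\P(\mathbf U=\mathbf u\,|\,G)\le\prod_{j=1}^kq^{\hat\nu_j-n}
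\le q^k2^{-n(H(U)-k\epsilon)}
\le q^k2^{n\epsilon(k+H(U))}\,\P^*(\mathbf U=\mathbf u).
\]
The law of $Y^n$ given $(G,\mathbf U)$ is the same under $\P$ and $\P^*$. Thus
$\P(\mathcal E)\le o(1)+q^k2^{n\epsilon(k+H(U))}\P^*(\mathcal E)$, which tends to
zero for all small $\epsilon$.

\section*{Appendix B\\ Proof of Proposition~\ref{prop:outer}}
Let $\Cc$ be the random code, $M$ the message pair, and $U_1^n,U_2^n$ the selected
words. Put $W^n=U_1^n+aU_2^n$ and $W=U_1+aU_2$. Let $(\bar U,\bar W,\bar Y)$ denote
the symbols at an independent, uniformly chosen time.

As shown in Appendix~A, the selected words are $\epsilon$-typical with probability
tending to one. So the marginals of $\bar U$ are within $\epsilon+o(1)$ of $p(u_1)$
and $p(u_2)$. The dithers are independent of $(G,M)$, and they are determined by
$G$, $M$, the selected indices, and the selected words. Hence
\[
nH(\bar U)\ge H(U_1^n,U_2^n)\ge(2n-\hat\nu_1-\hat\nu_2)\log q
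=n\big(H(U_1)+H(U_2)-2\epsilon\big)-O(1).
\]
It follows that the two entries of $\bar U$ become independent as $n\to\infty$ and
then $\epsilon\to0$. The law of $(\bar U,\bar W,\bar Y)$ thus approaches that of
$(U,W,Y)$.

Fano's inequality gives $n(R_1+R_2)\le I(M;Y^n|\Cc)+o(n)$. Since the channel is
memoryless,
\[
I(M;Y^n|\Cc)\le nI(\bar U;\bar Y),\qquad
I(M;Y^n|\Cc)\le H(W^n|\Cc)+nI(\bar U;\bar Y|\bar W).
\]
The first bound yields \eqref{eq:sum}. For the second, note that $W^n$ lies in the
set $\Lambda=\{bG+D_1^n+aD_2^n:b\in\Fq^\kappa\}$, which is determined by $\Cc$. Let
$\mu$ be the $n$-fold product of the pmf of $\bar W$. Each $bG+D_1^n+aD_2^n$ is
uniform, so $\E\,\mu(\Lambda)\le q^{\kappa-n}$. The divergence of the conditional
law of $W^n$ from the pmf $\mu/\mu(\Lambda)$ on $\Lambda$ is nonnegative. With
Jensen's inequality, this gives
\[
H(W^n|\Cc)\le-\E\log\mu(W^n)+\E\log\mu(\Lambda)\le nH(\bar W)+(\kappa-n)\log q .
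\]
Using \eqref{eq:kappa} and passing to the limit, we obtain
\[
R_1+R_2\le H(W)+I(U;Y|W)-\min\{B_1,B_2\}=H(U)-H(U|W,Y)-\min\{B_1,B_2\}.
\]
Since $R_1+R_2=H(U)-B_1-B_2$, this is \eqref{eq:line}.

\section*{Appendix C\\ Proof of Lemma~\ref{lem:degree}}
Let $r=q-1$. We first replace chains of subspaces by labeled forests, and then
compute a degree modulo $r$.

\subsection*{From chains to forests}
For nonempty $J\subseteq[1:k]$, consider the multigraph on $J$ with an edge
$(i,j,t)$ for each $i<j$ in $J$ and each $t\in\Zz/r\Zz$. Let $\Gamma_J$ be the set
of nonnegative edge weightings whose support is a forest; two parallel edges count
as a cycle. Let $z\in\Zz^k$ act by $(i,j,t)\mapsto(i,j,t+z_i-z_j)$. The weightings
of total weight one form the independence complex $K_J$ of a matroid of rank
$|J|-1$. The independence complex of a matroid of rank $d$ is homotopy equivalent
to a wedge of $(d-1)$-spheres~\cite{Bjorner}. Hence for $|J|\ge2$, the complex
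$K_J$ is nonempty and $(|J|-3)$-connected.

A chain \emph{decomposes} along a partition $J=J_1\sqcup J_2$ into nonempty parts
if each of its members has the form $V=V_1\oplus V_2$ with
$V_i\subseteq\Fq^{J_i}$. For $x\in\Delta_J$ supported on such a chain, let
$x_i=\sum_Vx_V[V_i]\in\Delta_{J_i}$, omitting the terms in which $V_i$ is $0$ or
$\Fq^{J_i}$.

We construct continuous maps $F_J:\Delta_J\to\Gamma_J$ that commute with the
action of $\Zz^k$ and with nonnegative scaling, such that
\begin{itemize}
\item[(i)] $F_J(x)=0$ if and only if every subspace in the support of $x$ is a
coordinate subspace;
\item[(ii)] $F_J(x)=F_{J_1}(x_1)+F_{J_2}(x_2)$ whenever the support of $x$
decomposes along $J_1\sqcup J_2$.
\end{itemize}
The construction is by induction on $|J|$. For $|J|=1$ both spaces are $\{0\}$.
For $|J|\ge2$, use (ii) as the definition on decomposable chains. A chain that
decomposes along two partitions also decomposes along their common refinement, so
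the induction hypothesis shows that the two values agree. The resulting map is
continuous on this finite union of closed cones, takes values in $\Gamma_J$, and
has the required properties there.

Extend $F_J$ to the indecomposable chains in order of increasing length. Given
such a chain, let $s$ be the simplex of its weightings of total weight one. Then
$\dim s\le|J|-2$, and $F_J$ is already defined on $\partial s$. Let $s_0$ be the
possibly empty face spanned by the coordinate members of the chain. It is a proper
face, since a chain of coordinate subspaces decomposes. By (i), the zero set of
$F_J$ in $\partial s$ is $s_0$.

The map $F_J/\|F_J\|_1$ sends $\partial s\setminus s_0$ to $K_J$. The pair
$(s\setminus s_0,\partial s\setminus s_0)$ has a locally finite triangulation of
dimension at most $|J|-2$. By the connectivity of $K_J$, the map therefore extends,
simplex by simplex, to $s\setminus s_0$. Extend $\|F_J\|_1$ from $\partial s$ to a
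continuous function on $s$ that is positive off $\partial s$. Define $F_J$ as the
product of the two extensions on $s\setminus s_0$, and as zero on $s_0$. It is
continuous at $s_0$ because its norm tends to zero there. Extend it to the cone
over $s$ by scaling.

We do this for one chain in each $\Zz^k$-orbit and transport the result to the
others. To see that this is consistent, suppose that $z$ fixes an indecomposable
chain. It preserves dimensions, so it fixes each member. Each member is then the
direct sum of its intersections with the eigenspaces of the diagonal map $z$. By
indecomposability, $z$ acts on $\Fq^J$ as a scalar. Thus $z_i\equiv z_j\pmod r$
for all $i,j\in J$, and $z$ acts trivially on both $s$ and $\Gamma_J$. This
completes the construction.

\subsection*{The degree computation}
Let $d=k-1$, and identify $\Real^d$ and $\Zz^d$ with the vectors whose last
coordinate is zero. By (i), the map $\Phi=F_{[1:k]}\circ f$ never vanishes. The
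sets on which a given edge has positive weight therefore form an open cover of
$\Real^d$, permuted by $\Zz^d$. Choose a $\Zz^d$-periodic triangulation of
$\Real^d$ so fine that, for each simplex, some edge lies in the support of
$\Phi(v)$ at all of its vertices $v$.

The support of $\Phi(v)$ is a forest, so there is a $\psi(v)\in\Zz^k$ with
$\psi_k(v)=0$ and
\[
\psi_i(v)-\psi_j(v)\equiv t\pmod r
\qquad\text{for every edge $(i,j,t)$ in the support of $\Phi(v)$.}
\]
Choose $\psi$ at one vertex in each $\Zz^d$-orbit and set $\psi(v+z)=\psi(v)+z$.
The congruences are preserved, because $\Phi$ commutes with the action. Extend
$\psi$ affinely on each simplex. Since $\psi(\theta)-\theta$ is periodic, $\psi$
induces a map of the torus $\Real^d/\Zz^d$ that is homotopic to the identity and
so has degree one. Summing the signed volumes of the images of the positively
oriented $d$-simplices, one from each orbit, gives
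\[
\sum_{[v_0,\ldots,v_d]}\det\big[\psi(v_1)-\psi(v_0),\ \ldots,\ \psi(v_d)-\psi(v_0)\big]=d!\,.
\]
In each term, take an edge $(i,j,t)$ common to all the vertices. If $j<k$, rows $i$
and $j$ of the matrix are congruent modulo $r$. If $j=k$, row $i$ is zero modulo
$r$. Every determinant is thus divisible by $r$, and so $q-1$ divides $(k-1)!$.

\end{document}
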